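# Grades of boolean simple modules: a short proof by covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk and Tenner proved that, over the incidence algebra of the Bruhat order on the symmetric group, the simple module indexed by a boolean permutation $v$ has grade $\mathbf a(v)$, where $\mathbf a$ is Lusztig's function. We give a short proof, valid over every field. The relevant Ext groups are computed by a complex spanned by covers of the support of $v$. This complex is always zero below degree $\mathbf a(v)$, and for a suitable projective module it is one-dimensional and concentrated in that degree.

## 1. Introduction

Let $\Bbbk$ be a field, and let $A$ be the incidence algebra over $\Bbbk$ of the Bruhat order on $S_n$. Write $L_v$ for the simple module indexed by $v\in S_n$. Its *grade* is
$$\operatorname{grade}L_v=\min\{j:\operatorname{Ext}^j_A(L_v,A)\neq0\}.$$
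A permutation $v$ is *boolean* if the Bruhat interval $[e,v]$ is a boolean lattice.

**Theorem.** *If $v\in S_n$ is boolean, then $\operatorname{grade}L_v=\mathbf a(v)$.*

### Previous work

The theorem is due to Mazorchuk and Tenner [MT, Theorem 1.1], who work over an algebraically closed field of characteristic zero. Theirs is the only proof I know of. It has four stages.

1. The BGG complex and the Serre functor reduce the problem to the homology of the intersections $[e,v]\cap[e,w]$ [MT, Section 4].
2. These intersections are described using the Lascoux–Schützenberger classification of the join-irreducible elements of the Bruhat order [MT, Proposition 3.7].
3. Their homology is computed by constructing matchings. The construction is an induction that changes both $v$ and $w$, and it rests on a second induction about deleting letters from reduced words [MT, Section 5].
4. A further induction identifies the resulting statistic, the least number of runs in a reduced word for $v$, with the length of the second row of the Robinson–Schensted shape of $v$ [MT, Theorem 6.4].

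Gunawan, Pan, Russell and Tenner [GPRT] generalized the last stage. They showed that for every permutation in $S_n$ the run statistic equals $n$ minus the length of the first row.

### What is new

The contribution of this note is a proof in which the homology of a general intersection never has to be computed. We resolve the second argument of Ext instead of the first, after restricting to $[e,v]$ (Lemma 1). Both bounds on the grade can then be read off from the *terms* of the resulting complex. This removes the BGG complex, the Serre functor, all the matchings and the deletion lemma.

The classification used in stage 2 is replaced by a short gluing argument (Lemma 2). The induction in stage 4 is replaced by the observation that covers by runs correspond to complements of increasing subsequences (Lemma 4).

Several ingredients are borrowed. Runs and the test permutation in Lemma 3 come from [MT], and Lemmas 2–4 have counterparts there. The resolution in Lemma 1 is the injective form of Taylor's resolution [Ta], whose projective form for lattices is [IM, Theorem 2.2]. All four lemmas are proved in full below, and no result of [MT] or [GPRT] is used.

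## 2. Preliminaries

### Modules

We follow the conventions of [MT]. A module $M$ over the incidence algebra of a finite poset consists of finite-dimensional vector spaces $M(x)$ and compatible maps $M(y)\to M(x)$ for $x\le y$.

The modules $L_x$, $P_x$ and $I_x$ equal $\Bbbk$ on $\{x\}$, $\{y:y\le x\}$ and $\{y:y\ge x\}$, respectively. They are zero elsewhere, and all maps within their supports are identities. We have
$$\operatorname{Hom}(P_x,M)=M(x),\qquad \operatorname{Hom}(M,I_x)=M(x)^*,$$
so $P_x$ is projective and $I_x$ is injective. The regular module is $\bigoplus_xP_x$.

### Standard facts about $S_n$

A word $i_1\cdots i_l$ represents the permutation $s_{i_1}\cdots s_{i_l}$, where $s_i=(i,i+1)$. We call the letters $i$ and $i+1$ *neighbours*. We use four classical facts.

* **Subword property** [BB, Theorem 2.2.2]. Fix a reduced word for $w$. Then $x\le w$ if and only if some subword of it is a reduced word for $x$.
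* **Word property** [BB, Theorem 3.3.1]. Any two reduced words for a permutation are connected by commutations $ij\to ji$ (for $|i-j|>1$) and braid moves $iji\to jij$ (for $|i-j|=1$). Any word can be made reduced by these moves and deletions of factors $ii$.
* **Schensted's theorem** [Sc]. Let $\lambda$ be the Robinson–Schensted shape of $x$. Then $\lambda_1$ is the greatest length of an increasing subsequence of $x$, and the number of rows of $\lambda$ is the greatest length of a decreasing subsequence.
* **The $\mathbf a$-function in type A** [KL, Lu]. If $x$ has shape $\lambda$, then $\mathbf a(x)=\sum_i(i-1)\lambda_i$. (The function $\mathbf a$ depends only on the shape, and it equals the length on the longest element of each parabolic subgroup.)

We need one familiar consequence of the word property. Call a word *separated* if both $i-1$ and $i+1$ occur between any two occurrences of a letter $i$. Commutations preserve this condition, and it excludes the factors $ii$ and $iji$. Hence a separated word is reduced, and all other reduced words for its permutation arise from it by commutations.

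### Markings, obstructions and runs

Fix a boolean permutation $v$ and a reduced word $\mathbf v$ for it. Let $S$ be the set of letters of $\mathbf v$. The boolean lattice $[e,v]$ has rank $\ell(v)$ and has $|S|$ atoms. Thus $\ell(v)=|S|$, so no letter of $\mathbf v$ is repeated (cf. [Te]).

For $T\subseteq S$, let $\mathbf v_T$ be the subword of $\mathbf v$ formed by the letters in $T$, and let $v_T$ be the permutation it represents. Since $\mathbf v_T$ is separated, the reduced words for $v_T$ are the orderings of $T$ in which every two neighbours come in the same order as in $\mathbf v$. So, for any reduced word $\mathbf w$ of a permutation $w$, the subword property says:

> $(*)$ We have $v_T\le w$ if and only if $T$ *can be marked* in $\mathbf w$. This means that one can mark one occurrence of each letter of $T$ so that the marks of neighbours come in the same order as in $\mathbf v$.

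In particular, $T\mapsto v_T$ is an isomorphism from the lattice of subsets of $S$ onto $[e,v]$.

An *obstruction* for $w$ is an inclusion-minimal set $N\subseteq S$ with $v_N\not\le w$. Thus $v_T\le w$ if and only if $T$ contains no obstruction for $w$.

A *run* is a nonempty set of consecutive integers in $S$ that occur in $\mathbf v$ in increasing order or in decreasing order. They need not be adjacent in $\mathbf v$. Every nonempty subinterval of a run is a run.

## 3. The proof

**Lemma 1.** *For every $w\in S_n$, the groups $\operatorname{Ext}_A^j(L_v,P_w)$ are the cohomology of a complex $C_w^\bullet$ in which $C_w^j$ has a basis indexed by the sets of $j$ obstructions for $w$ whose union is $S$.*

*Proof.* Let $M$ be the restriction of $P_w$ to $[e,v]$. Since $[e,v]$ is a lower set, a projective resolution of $L_v$ over $[e,v]$, extended by zero, is a projective resolution over $A$. Maps from its terms to $P_w$ are the same as maps to $M$. So it suffices to compute $\operatorname{Ext}^j(L_v,M)$ over $[e,v]$, which we identify with the lattice of subsets of $S$.

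Let $\mathcal N$ be the set of obstructions for $w$, with any total order. Put
$$E^j=\bigoplus_{F\subseteq\mathcal N,\ |F|=j}I_{\bigcup F}.$$
Define $d:E^j\to E^{j+1}$ as follows. For $N\notin F$, its component from the summand indexed by $F$ to the summand indexed by $F\cup\{N\}$ is the natural surjection, multiplied by $(-1)^{|\{N'\in F:\,N'<N\}|}$. All other components are zero.

Evaluate at $T\subseteq S$. The summands that survive are those for which every member of $F$ is contained in $T$. Hence $E^\bullet(T)$ is a tensor product of copies of the exact complex $\Bbbk\xrightarrow{1}\Bbbk$, one for each obstruction contained in $T$. It is therefore exact if $v_T\not\le w$, and it is $\Bbbk$ in degree $0$ if $v_T\le w$. This shows that $E^\bullet$ is an injective resolution of the submodule $M$ of $E^0=I_\varnothing$.

Take $C_w^\bullet=\operatorname{Hom}(L_v,E^\bullet)$. It has the stated basis, because $\operatorname{Hom}(L_v,I_U)$ is $\Bbbk$ for $U=S$ and zero otherwise. $\square$

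**Lemma 2.** *For every $w\in S_n$, every obstruction for $w$ is a run.*

*Proof.* An obstruction $N$ is nonempty, since $e\le w$. Suppose that it is not a run. Then there is an integer $c$ with $\min N<c<\max N$ such that one of the following holds:

1. $c\notin N$;
2. $c-1,c,c+1\in N$, and $c$ precedes both its neighbours in $\mathbf v$;
3. $c-1,c,c+1\in N$, and $c$ follows both its neighbours in $\mathbf v$.

Fix a reduced word $\mathbf w$ for $w$. By minimality, the proper subsets $\{i\in N:i\le c\}$ and $\{i\in N:i\ge c\}$ can each be marked in $\mathbf w$. Every pair of neighbours in $N$ lies in one of these two sets.

Superimpose the two markings. Of the two marks on the letter $c$, keep the earlier in case 2 and the later in case 3. In all three cases the result is a marking of $N$, so $v_N\le w$ by $(*)$. This is a contradiction. $\square$

**Lemma 3.** *Every partition of $S$ into runs is the set of obstructions for some $w\in S_n$.*

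*Proof.* First concatenate the blocks $\mathbf v_R$, one for each part $R$, so that all neighbours come in the same order as in $\mathbf v$. To do this, go through the parts from lowest to highest, attaching each new block at the left or the right end. At most one pair of neighbours joins the new block to the earlier ones, so one of the two ends will do.

Now replace each block $t_1t_2\cdots t_m$ by
$$(t_2\cdots t_m)(t_1\cdots t_{m-1}),$$
which is empty if $m=1$. The resulting word $\mathbf w$ is separated, since the two copies of a repeated letter $t_h$ have $t_{h+1}$ and $t_{h-1}$ between them. So $\mathbf w$ is a reduced word for some $w\in S_n$. By $(*)$, it remains to show that $T\subseteq S$ can be marked in $\mathbf w$ if and only if $T$ contains no part.

A part $\{t_1,\dots,t_m\}$ cannot be marked. If $m=1$, its letter is absent from $\mathbf w$. If $m>1$, the marks would have to come in the order $t_1,\dots,t_m$, but the only $t_m$ precedes the only $t_1$.

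Conversely, suppose that $T$ omits some letter $t_k$ from each block. In that block, mark the letters $t_h\in T$ with $h>k$ in the first bracket, and those with $h<k$ in the second. Marked neighbours from one block lie in the same bracket, so they are correctly ordered. Neighbours from different blocks are correctly ordered by our arrangement of the blocks. $\square$

**Lemma 4.** *The least number of runs with union $S$ is $\mathbf a(v)$.*

*Proof.* Start with the list $1,2,\dots,n$ and read $\mathbf v$ from left to right, letting each letter $i$ swap the entries in positions $i$ and $i+1$. The final list is $v(1),\dots,v(n)$. Let $W_p\subseteq S$ be the set of letters that move the entry $p$.

No entry ever reverses direction, since that would use a letter twice. This has two consequences. First, each nonempty $W_p$ is a run. Second, two entries that are swapped move in opposite directions and are never swapped back. So two entries form an inversion of $v$ exactly when they are swapped at some step.

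Every run is contained in some $W_p$. Indeed, if $i$ precedes $i+1$ in $\mathbf v$, then the entry that $i$ moves to the right waits in position $i+1$ until $i+1$ moves it to the right again. Hence an increasing run carries a single entry to the right. Likewise, a decreasing run carries a single entry to the left.

The least number of runs with union $S$ is therefore the least size of a set $X$ of entries with $\bigcup_{p\in X}W_p=S$. This equality says that no two entries outside $X$ are ever swapped with each other. Equivalently, the entries outside $X$ form an increasing subsequence of $v$. By Schensted's theorem, the least size of $X$ is $n-\lambda_1$, where $\lambda$ is the shape of $v$.

Finally, three entries cannot move in pairwise opposite directions, so $v$ has no decreasing subsequence of length three. Thus $\lambda$ has at most two rows, and $n-\lambda_1=\lambda_2=\mathbf a(v)$. $\square$

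**Proof of the Theorem.** Put $r=\mathbf a(v)$, and recall that $A=\bigoplus_wP_w$.

By Lemmas 2 and 4, for any $w$ it takes at least $r$ obstructions to cover $S$. So $C_w^j=0$ for all $w$ and all $j<r$. By Lemma 1, $\operatorname{Ext}^j_A(L_v,A)=0$ for $j<r$.

By Lemma 4, there is a cover of $S$ by $r$ runs. Choose one of least total size. No member contains another, since $r$ runs are needed. If two members $R$ and $R'$ overlapped, we could therefore replace $R$ by the smaller run $R\setminus R'$. So the cover is a partition.

By Lemma 3, this partition is the set of obstructions for some $w$. Its only subfamily with union $S$ is the whole family, so $C_w^\bullet$ is $\Bbbk$ in degree $r$ and zero elsewhere. Hence $\operatorname{Ext}_A^r(L_v,P_w)\cong\Bbbk$, and $\operatorname{grade}L_v=r$. $\square$

**Example.** Let $\mathbf v=2\,3\,4\,5\,1$, so that $v=314562$ in one-line notation. The longest increasing subsequence $1456$ omits the entries $2$ and $3$. The runs $W_2=\{2,3,4,5\}$ and $W_3=\{1,2\}$ thus form a smallest cover of $S$. Trimming $W_2$ gives the blocks $2\,1$ and $3\,4\,5$, which Lemma 3 turns into $\mathbf w=1\,2\,4\,5\,3\,4$. The obstructions for $w$ are $\{1,2\}$ and $\{3,4,5\}$. So $\operatorname{Ext}^2_A(L_v,P_w)\cong\Bbbk$, and $\operatorname{grade}L_v=2$.
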